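\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\disp}[2]{\begin{equation}\label{#1}\parbox[t]{0.86\textwidth}{#2}\end{equation}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\begin{document}

\begin{center}
{\large\bf PARTIALLY DISJOINT PATHS IN DIRECTED GRAPHS\\[1mm] WITH A FORBIDDEN MINOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
In the {\em partially disjoint paths problem} one has to connect $k$ given pairs of vertices of a
directed graph by directed paths, where prescribed pairs of these paths must be vertex-disjoint.
Schrijver gave a polynomial-time algorithm for fixed $k$ and graphs on a fixed surface, even if
each edge is open only to a prescribed subset of the paths.

We prove that, unless P$=$NP, this theorem does not carry over to graphs with a forbidden minor:
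for $k=63$, with all edges open to all paths, the problem is NP-complete for planar graphs with a
single vortex of bounded width.
For the problem with prescribed subsets we classify all minor-closed classes: it is polynomial-time
solvable for each fixed $k$ if the class misses some shallow vortex grid, and NP-complete for $k=3$
otherwise.
We also answer negatively Schrijver's questions whether, in the plane, a bound on $k$ can be
replaced by a bound on the number of terminal faces or on the degree of the conflict graph.

}

\section{Introduction}

We study how far beyond planar graphs the $k$ {\em partially disjoint paths problem} stays
solvable in polynomial time:
\disp{pdp}{
{\em given:} a directed graph $D=(V,E)$, pairs $(r_1,s_1),\ldots,(r_k,s_k)$ of vertices, and an
undirected graph $\Gamma=([k],F)$;\\
{\em find:} directed paths $P_1,\ldots,P_k$, with $P_i$ running from $r_i$ to $s_i$, such that no
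vertex lies on both $P_i$ and $P_j$ for any $\{i,j\}\in F$.}
We write $[k]:=\{1,\ldots,k\}$, and say that $P_i$ and $P_j$ {\em conflict} if $\{i,j\}\in F$.
In the {\em restricted} version of \eqref{pdp}, each edge $e$ comes with a set $K_e\subseteq[k]$,
and $P_i$ may traverse $e$ only if $i\in K_e$.
Statements on planarity and minors refer to the underlying simple undirected graph.

For general directed graphs, \eqref{pdp} is NP-complete for $k=2$ (Fortune, Hopcroft, and Wyllie [4]).
Ding, Schrijver, and Seymour [3] characterized solvability for planar graphs with all terminals on
one face.
Schrijver [12] gave a polynomial-time algorithm for planar graphs, fixed $k$, and complete $\Gamma$,
and Cygan, Marx, Pilipczuk, and Pilipczuk [2] showed that this case is fixed-parameter tractable.
Our starting point is the following theorem of Schrijver [13] (see Section 5 of that paper for
surfaces and for the sets $K_e$):
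\disp{sch}{\em
For each fixed $k$ and each fixed compact surface, the restricted version of \eqref{pdp} is
solvable in polynomial time for directed graphs embedded on that surface.}

Algorithms for surfaces can often be lifted to all graphs with a forbidden minor.
By the structure theorem of Robertson and Seymour [11], such graphs are clique-sums of graphs on
surfaces with a bounded number of apex vertices and vortices.
For $k$ fully disjoint paths in undirected graphs, none of these ingredients is an obstacle [10].
We show that for \eqref{pdp} a single vortex is one:
\disp{res1}{\em
Problem \eqref{pdp} with $k=63$ is NP-complete for planar graphs with one vortex of bounded width,
and hence for $K_h$-minor-free graphs, for some fixed $h$.}
For the restricted version we find the exact boundary.
It is formed by the shallow vortex grids $S_t$, which are defined in Section \ref{sec:classes}:
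\disp{res2}{\em
On a minor-closed class $\GG$, the restricted version is solvable in polynomial time for each fixed
$k$ if some $S_t$ is not in $\GG$, and it is NP-complete for $k=3$ otherwise.}
In particular, it is polynomial-time solvable for $K_7$-minor-free graphs and NP-complete for
$K_8$-minor-free graphs.

Schrijver [13] also asked whether, for planar graphs, one may leave $k$ free and fix instead the
number of faces covering the terminals, or the maximum degree, chromatic number, or clique number of
$\Gamma$.
In Section \ref{sec:many} we show that the problem is NP-complete even if all four are fixed.

The proof of \eqref{res1} is a reduction from 3-satisfiability, in three layers:
\disp{layers}{
(i) The planar part of the graph is a `board'. If the paths cross it often enough, each of its rows
tests one clause.\\[1mm]
(ii) The vortex leads seven disjoint paths back and forth across the board, and the directions in
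which they cross encode a truth assignment. Nothing local prevents a path from taking a shortcut
along the board. We exclude all shortcuts at once by a height function with values in $\oZ^7$.\\[1mm]
(iii) The height argument needs certain edges of the vortex to be open to one path only. We enforce
this, without sets $K_e$, by eight `guard' paths for each of the seven paths.}
We treat the guards and the board first, and then put the layers together.
For \eqref{res2} we attach a much thinner vortex to the same board, and on the positive side we
combine \eqref{sch} with dynamic programming.

The closest earlier results concern counting perfect matchings.
Curticapean and Xia [1] used a vortex to show that this is \#P-hard for $K_8$-minor-free graphs.
Thilikos and Wiederrecht [15] introduced the shallow vortex grids and showed that they form the
boundary for that problem; our algorithm rests on their structure theorem.
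The idea of letting oppositely directed paths block each other's escapes comes from the switch of [4].
Grids in which nearly tight cuts test a formula were used by Schw\"arzler [14] and Naves [9], with an
unbounded number of paths.
Our height function is the abelian form of the group-valued homology in [12].

We do not settle the special case of \eqref{pdp} in which $\Gamma$ is complete and there are no
sets $K_e$; see Section \ref{sec:open}.

\section{Guards}\label{sec:guards}

Consider an instance of the restricted problem with $k$ paths, in which each $K_e$ is either $[k]$ or
a single index.
We turn it into an instance of \eqref{pdp}.

For each $i\in[k]$ we do the following, with new vertices for each $i$.
Let $e_1,\ldots,e_L$ be the edges $e$ with $K_e=\{i\}$.
Take vertices $y_{t,g}$ for $t=1,\ldots,2L+1$ and $g\in\oZ_8$ with $g\equiv t\pmod 2$.
For each $g\in\oZ_8$ we make a path $T_g$, called a {\em track}, which has one vertex at each
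{\em time} $t=0,\ldots,2L+2$.
At times $0$ and $2L+2$ it has new vertices of its own.
At any other time $t$ its vertex is whichever of $y_{t,g}$ and $y_{t,g-1}$ exists.
So $y_{t,g}$ lies on $T_g$ and $T_{g+1}$, and $T_g$ meets $T_{g-1}$ and $T_{g+1}$ in turn.

The tracks $T_0,T_1,T_3,T_6$ are {\em forward}: their edges are directed towards increasing time.
The tracks $T_2,T_4,T_5,T_7$ are {\em backward}: their edges are directed towards decreasing time.
Thus:
\disp{mixed}{
each $y_{t,g}$ lies on one forward and one backward track, except that, for even $t$, the vertex
$y_{t,0}$ lies on the forward tracks $T_0,T_1$, and $y_{t,4}$ lies on the backward tracks $T_4,T_5$.}
Replace each edge $e_l=(v,w)$ by the directed path $v,y_{2l,0},y_{2l,4},w$.

Finally, for each $g\in\oZ_8$ we ask for a path $Q_g$, called a {\em guard}, from the first to the last
vertex of the directed path $T_g$.
The new conflicts are:
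\disp{conf}{
(i) $Q_g$ conflicts with $Q_{g'}$ whenever $g-g'\notin\{0,1,-1\}$ in $\oZ_8$;\\
(ii) $Q_2,Q_3,Q_6,Q_7$ conflict with all of $P_1,\ldots,P_k$;\\
(iii) $Q_0,Q_1,Q_4,Q_5$ conflict with each $P_j$ with $j\neq i$.}

\begin{proposition}\label{pr:guards}
The resulting instance of \eqref{pdp}, with $9k$ paths, is solvable if and only if the given
instance of the restricted problem is.
\end{proposition}

\begin{proof}
A solution of the restricted problem extends to the new instance by taking each guard equal to its track.

Conversely, take a solution of the new instance, and fix $i$.
We show that $Q_g=T_g$ for all $g$.
Call $Q_g$ {\em correct up to time} $t$ if it contains the part of $T_g$ between times $0$ and $t$.
This part is an initial part of $Q_g$ if $T_g$ is forward, and a final part if $T_g$ is backward.
All guards are correct up to time 1, as their terminals have degree 1.
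Suppose that all are correct up to time $t$, where $1\leq t\leq 2L+1$.

First let the vertex $v$ of $T_g$ at time $t$ lie on one forward and one backward track.
Let the other track through $v$ be $T_{g+\varepsilon}$, with $\varepsilon=\pm1$, and let $v'$ be its vertex at
time $t-1$.
If $t=1$, then $v'$ has degree 1 and is not a terminal of $Q_g$.
If $t>1$, then $v'$ lies on $T_{g+2\varepsilon}$, and hence on $Q_{g+2\varepsilon}$.
In both cases $Q_g$ avoids $v'$.
If $T_g$ is forward, the only edges leaving $v$ are that of $T_g$ and $(v,v')$.
If $T_g$ is backward, the only edges entering $v$ are that of $T_g$ and $(v',v)$.
So $Q_g$ is correct up to time $t+1$.

By \eqref{mixed}, it remains to consider even $t$ and $g\in\{0,1,4,5\}$.
We already know that $Q_2,Q_3,Q_6,Q_7$ are correct up to time $t+1$.
The edges leaving $y_{t,0}$ go to
\[
y_{t+1,7}\in Q_7,\qquad y_{t+1,1}\in Q_2,\qquad y_{t,4}\in Q_4.
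\]
By \eqref{conf}(i), $Q_0$ must take the first and $Q_1$ the second.
The edges entering $y_{t,4}$ come from
\[
y_{t+1,3}\in Q_3,\qquad y_{t+1,5}\in Q_6,\qquad y_{t,0}\in Q_0.
\]
So $Q_4$ must take the first and $Q_5$ the second.
This completes the induction.

Each $y_{t,g}$ other than the vertices $y_{2l,0}$ and $y_{2l,4}$ lies on one of $T_2,T_3,T_6,T_7$, and so is
avoided by $P_1,\ldots,P_k$.
Hence these paths meet the new vertices only by traversing the path that replaced some $e_l$.
By \eqref{conf}(iii), only $P_i$ can do so.
Thus $P_1,\ldots,P_k$ give a solution of the restricted problem.
\end{proof}

\section{Boards}

A {\em board} with $m\geq1$ rows and $N$ columns is a plane graph of the following form.
It has a vertex $c_{p,q}$ at the point $(q,-p)$, for $0\leq p\leq m$ and $1\leq q\leq N$.
It has a vertex $b_{p,q}$ at the point $(q+\frac12,-p+\frac12)$, for $1\leq p\leq m$ and $1\leq q<N$, and this
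vertex is adjacent to
\[
c_{p-1,q},\quad c_{p-1,q+1},\quad c_{p,q},\quad c_{p,q+1}.
\]
In addition, some of the pairs $c_{p-1,q},c_{p,q}$ may be joined by an edge, which we call a
{\em vertical edge} in row $p$ and column $q$.
The vertices $c_{p,1},\ldots,c_{p,N}$ form {\em level} $p$.
Level 0 is the top and level $m$ is the bottom.
A {\em column path} in column $q$ is a path between $c_{0,q}$ and $c_{m,q}$ whose $c$-vertices are
$c_{0,q},\ldots,c_{m,q}$, in this order.

\begin{proposition}\label{pr:board}
{\rm(i)} Any $N$ disjoint paths in the board, each with one end on level $0$ and one on level $m$,
are column paths, one in each column.

{\rm(ii)} If a column path is given in each column, and paths in neighbouring columns are disjoint,
then in each row at least one of them uses a vertical edge.

{\rm(iii)} If one vertical edge is chosen in each row, there are $N$ disjoint column paths that use
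these vertical edges and no others.
\end{proposition}

\begin{proof}
(i) Each path meets each level, and a level has $N$ vertices.
So each path has exactly one vertex on each level, and goes from level $p-1$ to level $p$ by a
vertical edge or through a single vertex $b_{p,q}$.
If one path passes here from column $q$ to column $q+1$, another must pass from column $q+1$ to
column $q$, and vice versa.
Both would contain $b_{p,q}$.

(ii) Row $p$ has only $N-1$ vertices $b_{p,q}$, and each lies on at most one of the paths.

(iii) Let the chosen edge in row $p$ be in column $q_0$.
Route column $q$ through $b_{p,q}$ if $q<q_0$, and through $b_{p,q-1}$ if $q>q_0$.
\end{proof}

In the next two sections, $\Phi$ is a formula with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$.
Each clause consists of three literals on distinct variables, so $n\geq3$.
Our boards have $m$ rows and $N:=4n$ columns.

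\section{Planar graphs with one vortex}\label{sec:vortex}

A graph is {\em planar with one vortex of width} $w$ if it is a union $G_0\cup G_1$ with the following
properties.
The graph $G_0$ is drawn without crossings in a closed disk.
The common vertices $v_1,\ldots,v_l$ of $G_0$ and $G_1$ lie on the boundary of the disk, in this order.
The graph $G_1$ has a path-decomposition $B_1,\ldots,B_l$ with $v_j\in B_j$ and $|B_j|\leq w+1$ for all $j$.
Joret and Wood [7] showed:
\disp{jw}{\em
A planar graph with one vortex of width $w$ has no $K_h$ minor for $h>48(w+1)+5$.}

\subsection{Seven disjoint paths}

From $\Phi$ we construct an instance of the restricted problem with $k=7$ and $\Gamma$ complete.

Assign column $4j-2$ to the literal $x_j$ and column $4j-1$ to the literal $\neg x_j$.
Row $p$ of the board has vertical edges precisely in the columns of the literals of $C_p$, and these
edges are directed upwards.
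Every other edge of the board is replaced by two opposite directed edges.

Above the board we put disjoint edges $(u_a,w_a)$, for $a=1,\ldots,2n+2$; we call $(u_a,w_a)$ {\em link} $a$.
Below the board we put {\em lower vertices} $z_a$, for $a=3,\ldots,2n+7$.
For $j=1,\ldots,n$ define sets of columns by
\begin{equation}\label{cols}
\begin{array}{ll}
U(2j+1):=\{4j-3\}, & U(2j+2):=\{4j-2,\,4j-1\},\\[1mm]
W(2j-1):=\{4j-2,\,4j-1\},\quad & W(2j):=\{4j\}.
\end{array}
\end{equation}
Add the following edges, called {\em spokes}:
\disp{spokes}{
$(z_a,c_{m,q})$ and $(c_{0,q},u_a)$, for $3\leq a\leq 2n+2$ and $q\in U(a)$;\\
$(w_a,c_{0,q})$ and $(c_{m,q},z_{a+7})$, for $1\leq a\leq 2n$ and $q\in W(a)$.}
The sources $r_1,\ldots,r_7$ are $u_1,u_2,z_3,\ldots,z_7$.
The sink $s_i$ is that vertex among
\[
w_{2n+1},\ w_{2n+2},\ z_{2n+3},\ldots,\ z_{2n+7}
\]
whose index is congruent to $i$ modulo 7.
No edge enters a source or leaves a sink.
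Link $a$ is open only to the path $P_i$ with $i\equiv a\pmod 7$.
All other edges are open to all paths.

The intended route of a path is from $z_a$ up a column in $U(a)$, along link $a$, down a column in
$W(a)$ to $z_{a+7}$, and so on.

\subsection{A height function}

We show that every solution crosses the board in all $N$ columns.

\begin{proposition}\label{pr:height}
Each solution $P_1,\ldots,P_7$ meets the board in $N$ disjoint column paths, one in each column.
For each $j$, exactly one of the columns $4j-2$ and $4j-1$ is traversed upwards.
\end{proposition}

\begin{proof}
Draw a rectangle around the board.
The spokes at level 0 cross its top side and the spokes at level $m$ cross its bottom side, in the order of
their columns.
(Two spokes at the same vertex may be put in either order.)
A {\em point} will be a point of the boundary of the rectangle that is not on a spoke.

A link used by the solution {\em spans} the points of the top side between the spoke by which it is
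entered and the spoke by which it is left.
By \eqref{cols}, the first spoke is to the left of the second.
For links 1 and 2 the span starts at the left corner, and for links $2n+1$ and $2n+2$ it ends at the
right corner.
In the same way, a used lower vertex spans an interval of the bottom side, which starts at the left
corner for a source and ends at the right corner for a sink.

From \eqref{cols} we read off which links and lower vertices can span a point:
\begin{equation}\label{span}
\begin{array}{l|l|l}
\text{point between the spokes of columns} & \text{links} & \text{lower vertices}\\ \hline
4j\text{ and }4j+1\quad(0\leq j\leq n) & 2j+1,\ 2j+2 & z_{2j+3},\ldots,z_{2j+7}\\
4j-3\text{ and }4j\quad(1\leq j\leq n) & 2j-1,\ldots,2j+2 & z_{2j+2},\ldots,z_{2j+6}
\end{array}
\end{equation}
Here `columns' $0$ and $4n+1$ stand for the corners.
Again by \eqref{cols} and \eqref{span}:
\disp{fifo}{
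if links $a<a'$ span a common point, then $a'-a\leq3$, and the span of $a$ starts no later and ends
no later than the span of $a'$.}

For an integer $a$, let $\epsilon_a$ be the $i$th unit vector of $\oZ^7$, where $i\equiv a\pmod 7$.
Let ${\bf 1}$ be the all-one vector.
Define the {\em height} $h(\xi)\in\oZ^7$ of a point $\xi$ as follows.
On the top side, $h(\xi)$ is the sum of $\epsilon_a$ over the links $a$ spanning $\xi$.
On the bottom side, $h(\xi)$ is ${\bf 1}$ minus the sum, over the lower vertices spanning $\xi$, of the vector
$\epsilon_i$ of the path $P_i$ using that vertex.
The two definitions agree at the left corners, because each path has exactly one source, and similarly
at the right corners.
So we can extend $h$ as a constant along the left side and along the right side.

Walk clockwise along the boundary.
The height changes only at used spokes.
It makes a {\em step} $+\epsilon_i$ where $P_i$ leaves the rectangle, and a step $-\epsilon_i$ where $P_i$ enters it.
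Inside the rectangle the solution consists of disjoint curves with both ends on the boundary; call
them {\em chords}.
Between the two ends of a chord, any other chord has both of its ends or none, and the steps at these
two ends add up to zero.
Therefore:
\disp{rev}{
if the height steps from $\alpha$ to $\beta$ at one end of a chord, it steps from $\beta$ to $\alpha$ at the
other end.}

Call the sum of the coordinates of a height its {\em weight}.
On the top side the weight is the number of spanning links.
By \eqref{span}, it is at least $7-5=2$ on the bottom side, and it equals 2 at the corners.
We claim that it is at least 2 everywhere.

Suppose not.
Then on the top side there is a step from weight 2 to weight 1.
Just before this step, two links $a<a'$ span the point, and by \eqref{fifo} it is the span of $a$ that
ends.
So the step goes from $\epsilon_a+\epsilon_{a'}$ to $\epsilon_{a'}$.
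By \eqref{rev} there is also a step from $\epsilon_{a'}$ to $\epsilon_a+\epsilon_{a'}$.
As it starts at weight 1, it is on the top side.
So there the span of a link $d\equiv a$ starts inside the span of a link $d'\equiv a'\pmod 7$.
By \eqref{fifo}, both $a'-a$ and $d-d'$ belong to $\{1,2,3\}$.
But their sum is divisible by 7, a contradiction.

With the first line of \eqref{span}, the claim implies that every link is used.
So exactly $4n$ used spokes cross the top side.
By \eqref{cols}, two consecutive ones belong to links whose indices differ by 1, 2, or 3, and hence to
different paths.
It follows that no chord has both ends on the top side, since the ends of an innermost such chord
would be consecutive.
So we have $N$ disjoint chords connecting the top and the bottom side.
By Proposition \ref{pr:board}(i), they pass the board as column paths, one in each column.
They cover all levels, so there are no other chords.

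Finally, the chord leading to link $2j+2$ goes upwards, the chord coming from link $2j-1$ goes downwards,
and these two occupy columns $4j-2$ and $4j-1$.
\end{proof}

\begin{proposition}\label{pr:seven}
The instance is solvable if and only if $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Given a solution, call a literal true if its column is traversed upwards.
By Proposition \ref{pr:height}, this is a truth assignment.
By Proposition \ref{pr:board}(ii), some vertical edge is used in row $p$.
It is directed upwards and lies in the column of a literal of $C_p$.
So $C_p$ is satisfied.

Conversely, let a satisfying assignment be given.
In each row $p$ choose the vertical edge of a true literal of $C_p$, and take the column paths of
Proposition \ref{pr:board}(iii).
Direct them upwards in the columns $4j-3$ and in the columns of true literals, and downwards in the
other columns.
Then each set $U(a)$ contains exactly one upward column, and each set $W(a)$ exactly one downward column.
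So the intended routes exist and are disjoint.
Each keeps the residue of $a$ modulo 7, and hence uses only its own links and ends in its own sink.
\end{proof}

\subsection{NP-completeness}

\begin{theorem}\label{th:vortex}
There is a number $w$ such that the $63$ partially disjoint paths problem is NP-complete for directed
graphs that are planar with one vortex of width $w$.
Hence it is NP-complete for directed graphs without a $K_h$ minor, for some fixed $h$.
\end{theorem}

\begin{proof}
The problem is in NP.
Apply the construction of Section \ref{sec:guards} to the instance above, taking the links open to $P_i$
in the order $i,i+7,i+14,\ldots\,$.
By Propositions \ref{pr:guards} and \ref{pr:seven}, we obtain an instance of \eqref{pdp} with 63 paths
that is solvable if and only if $\Phi$ is satisfiable.

Let $G_0$ be the board.
Let $G_1$ consist of all other edges; it is the disjoint union of an upper part, which contains level 0, and
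a lower part, which contains level $m$.
Give the vertices of $G_1$ positions on the real line.
The vertices $c_{0,q}$ and $c_{m,q}$ get position $q/2$.
The vertices $u_a,w_a,z_a$ get position $a$.
A vertex at time $t$ of a track for $P_i$ gets position $i+7(t-2)/2$.
Then adjacent vertices of $G_1$ are at distance at most 7, every position is within distance 9 of some
$q/2$, and each unit interval contains a bounded number of vertices.

Let the bag of $c_{0,q}$ consist of the vertices of the upper part within distance 20 of $q/2$.
Define the bag of $c_{m,q}$ similarly from the lower part.
In the order $c_{0,1},\ldots,c_{0,N},c_{m,N},\ldots,c_{m,1}$, these bags form a path-decomposition of $G_1$, whose
width is bounded independently of $\Phi$.
The last statement follows from \eqref{jw}.
\end{proof}

\section{Minor-closed classes}\label{sec:classes}

The {\em shallow vortex grid} $S_t$ of [15] is obtained from the Cartesian product of a circuit on $4t$
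vertices and a path on $t$ vertices.
If $v_1,\ldots,v_{4t}$ is one of the two extreme circuits of this product, one adds the edges
$v_{4j-3}v_{4j-1}$ and $v_{4j-2}v_{4j}$ for $j=1,\ldots,t$.

\subsection{Minors of shallow vortex grids}

Let a graph be drawn without crossings in a disk, with some of its vertices on the boundary.
Adding a {\em cross} on four consecutive boundary vertices means joining the first to the third and the
second to the fourth.
Then:
\disp{cross}{\em
If crosses are added on quadruples that overlap at most in their first or last vertices, the
resulting graph is a minor of some $S_t$.}
Indeed, by splitting a shared vertex into two adjacent boundary vertices, we can assume that the
quadruples are disjoint.
Say there are $l$ of them.
Thicken the vertices and edges of the drawing and approximate it by a fine grid.
For large $t$, this represents the plane graph as a minor of the cylindrical grid in $S_t$, in such a way
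that the $4l$ vertices of the quadruples contain $v_1,\ldots,v_{4l}$, in order.
The additional edges of $S_t$ then provide the crosses.

\begin{proposition}\label{pr:shallow}
The restricted problem with $k=3$ and $F=\{\{1,3\},\{2,3\}\}$ is NP-complete for directed graphs that
are minors of shallow vortex grids.
\end{proposition}

\begin{proof}
We again start from $\Phi$ and a board.
Now row $p$ has a vertical edge in column $4j-3$ for each variable $x_j$ in $C_p$.
This edge is open only to $P_1$ if $x_j$ occurs unnegated, and only to $P_2$ otherwise.
Any other edge of the board has one end $c_{p,q}$; we say that it belongs to column $q$.
It is open to $P_1$ and $P_2$ if $q$ is odd, and to $P_3$ if $q$ is even.
All edges in columns $4j-3$ and $4j$ are directed downwards, and those in columns $4j-2$ and $4j-1$
upwards.
Each $b_{p,q}$ is adjacent to one odd and one even column, so no path can change column inside the board.

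Below the board, add the edges $(c_{m,4j-3},c_{m,4j-1})$ for $j\leq n$, open to $P_1$ and $P_2$, and the edges
$(c_{m,4j},c_{m,4j+2})$ for $j<n$, open to $P_3$.

Above the board, take a new vertex $c_{0,4n+1}$, and do the following for each $j\leq n$.
Write $c_1,\ldots,c_5$ for $c_{0,4j-3},\ldots,c_{0,4j+1}$, take six new vertices $v_1,\ldots,v_6$, and add the edges
of the following directed paths:
\begin{equation}\label{gadget}
\begin{array}{ll}
c_1,v_2,c_3 & \text{open to $P_1$ (the {\em bypass} of $P_1$),}\\
c_1,v_1,v_3,v_5,c_3 & \text{open to $P_2$ (the {\em bypass} of $P_2$),}\\
c_2,v_1,v_3,v_4,v_6,c_4\ \text{ and }\ c_2,v_2,v_4,v_6,c_4\quad & \text{open to $P_3$,}\\
c_3,c_5 & \text{open to $P_1$ and $P_2$.}
\end{array}
\end{equation}
(So $(v_1,v_3)$ is open to $P_2$ and $P_3$.)
Put $r_1=r_2=c_{0,1}$, $s_1=s_2=c_{0,4n+1}$, $r_3=c_{m,2}$, and $s_3=c_{m,4n}$.

To see that \eqref{cross} applies, place
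\[
c_1,\ v_1,\ v_2,\ v_3,\ v_4,\ v_5,\ v_6,\ c_3,\ c_4,\ c_5
\]
on the boundary in this order, with $c_2$ in the interior below $v_1$ and $v_2$.
The edges $c_1v_1$, $c_2v_1$, $c_2v_2$, $v_3v_4$, $v_2v_4$, $v_5c_3$, $v_2c_3$ can be drawn in the disk above the
board without crossings.
The other six edges in \eqref{gadget} form crosses on
\[
(c_1,v_1,v_2,v_3),\qquad (v_3,v_4,v_5,v_6),\qquad (v_6,c_3,c_4,c_5).
\]
Below the board, the edge $c_{m,1}c_{m,3}$ can be drawn in the disk.
The remaining edges form crosses on $(c_{m,4j},\ldots,c_{m,4j+3})$ for $1\leq j<n$.

Consider a solution.
The path $P_3$ traverses all even columns.
For each $j$, each of $P_1$ and $P_2$ either traverses both columns $4j-3$ and $4j-1$, or takes its bypass.
Since $P_3$ contains $v_1$ or $v_2$, they do not both take their bypass.
So every column is traversed by at least one path.
Call $x_j$ true if $P_1$ traverses column $4j-3$.

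Fix a row $p$.
In each column select one of the paths traversing it, where possible one that uses no vertical edge in
row $p$ of that column.
Paths in neighbouring columns conflict.
So by Proposition \ref{pr:board}(ii) there is a column in which every traversing path uses the vertical
edge in row $p$.
It is a column $4j-3$ with $x_j$ in $C_p$.
If $x_j$ is unnegated in $C_p$, this column is traversed by $P_1$ only, and $x_j$ is true.
Otherwise it is traversed by $P_2$ only, and $x_j$ is false.
So $C_p$ is satisfied.

Conversely, take a satisfying assignment.
If $x_j$ is true, let $P_1$ traverse columns $4j-3$ and $4j-1$, let $P_2$ take its bypass, and let $P_3$ pass
through $v_2$.
If $x_j$ is false, interchange the roles of $P_1$ and $P_2$, and let $P_3$ pass through $v_1$ and $v_3$.
In each row choose the vertical edge of a true literal, and apply Proposition \ref{pr:board}(iii).
\end{proof}

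\subsection{Tree-decompositions without vortices}

In a tree-decomposition of a graph, the intersections of adjacent bags are the {\em adhesion sets}.
The {\em torso} at a node is the subgraph induced by its bag, with each adhesion set at that node made
into a clique.
We use the structure theorem of Thilikos and Wiederrecht [15], in its algorithmic form:
\disp{tw}{\em
For each $t$ there is a $c$ such that, for any graph without an $S_t$ minor, one can find in polynomial
time a tree-decomposition with adhesion sets of size at most $c$, in which each torso has Euler genus at most
$c$ after deleting a set $A$ of at most $c$ vertices.}
We call $A$ the {\em apex set} of the node.
The apex sets and the embeddings can be found in polynomial time, by trying all sets $A$ and using
Mohar's algorithm [8].
We need a small strengthening.

\begin{proposition}\label{pr:refine}
After increasing $c$, we can require in \eqref{tw} that each adhesion set at a node has at most three
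vertices outside the apex set of that node.
\end{proposition}

\begin{proof}
For a node with apex set $A$, let $H$ be its torso minus $A$.
It suffices to arrange that no such $H$ contains $K_4$.
We apply two operations as long as possible.

(a) Suppose that $H-Q$ is disconnected for some clique $Q$ with $0\leq|Q|\leq3$.
Write $H=H_1\cup H_2$, where $H_1$ and $H_2$ are proper induced subgraphs meeting in $Q$.
Replace the node by two adjacent nodes with bags $A\cup V(H_1)$ and $A\cup V(H_2)$, both with apex set $A$.
Each old adhesion set is a clique of the torso, so it lies in one of the two bags; attach the
corresponding neighbour there.
The two new torsos minus $A$ are $H_1$ and $H_2$.

(b) Suppose that (a) does not apply and that $H$ has a clique $Q$ of size 4.
Add $Q$ to $A$.

In case (b), either $V(H)=Q$, or $H-Q$ has smaller Euler genus than $H$.
To see this, embed $H$ in a surface of minimum Euler genus.
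If some triangle in $Q$ does not separate the surface, cutting along it gives an embedding of $H-Q$ in a
surface of smaller Euler genus.
So assume that each triangle $\Delta$ in $Q$ separates the surface.
As $H-\Delta$ is connected, one side of $\Delta$ contains no vertices or edges.
So at each vertex of $\Delta$, the two edges of $\Delta$ are consecutive in the cyclic order.
As this holds for all four triangles, each vertex of $Q$ has degree 3 in $H$.
Since $H$ is connected, $V(H)=Q$.

Hence each final apex set is an original one plus at most $4(c+1)$ vertices.
Each final adhesion set has at most three further vertices.
Operation (a) decreases the total number of nonadjacent pairs in the graphs $H$, and (b) does not
increase it.
So the process takes polynomial time.
\end{proof}

\subsection{A polynomial-time algorithm}

\begin{proposition}\label{pr:algo}
For fixed $k$ and $t$, the restricted problem is solvable in polynomial time for directed graphs
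without an $S_t$ minor.
\end{proposition}

\begin{proof}
Below, `bounded' means bounded in terms of $k$ and $t$.
Take the tree-decomposition of Proposition \ref{pr:refine}, add the $2k$ terminals to all bags and all apex
sets, and choose a root.
For a node $\nu$, let $B_\nu$ be its bag and $A_\nu$ its apex set.
Let $Z_\nu$ be the intersection of $B_\nu$ with the bag of its parent; for the root, let $Z_\nu$ be the set of
terminals.
Add $Z_\nu$ to $A_\nu$.
Let $D_\nu$ be the subgraph of $D$ induced by the bags of $\nu$ and its descendants, and call
$V(D_\nu)\setminus Z_\nu$ the {\em interior} of $\nu$.

A {\em pattern} on a set $X$ of vertices is a set of triples $(i,u,v)$ with $i\in[k]$ and $u,v\in X$.
A {\em realization} of it consists of a directed $u-v$ path for each triple $(i,u,v)$, such that:
\disp{real}{
(i) the path uses only edges $e$ with $i\in K_e$, and has no internal vertex in $X$;\\
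(ii) the paths of triples $(i,u,v)$ and $(j,u',v')$ are disjoint whenever $\{i,j\}\in F$.}
We allow $u=v$, with a path of length 0.
Working towards the root, we determine for each $\nu$ which patterns on $Z_\nu$ have a realization in
$D_\nu$, and store one for each.
There are only boundedly many patterns.
The given instance is solvable if and only if some realizable pattern at the root contains, for each $i$,
triples with first entry $i$ that form an $r_i-s_i$ walk.

Fix $\nu$ and a pattern $R$ on $Z_\nu$, and suppose first that $R$ has a realization.
Cut its paths of positive length at all vertices of $B_\nu$.
Each piece is a single edge, or runs through the interior of one child of $\nu$.
At most $2|A_\nu||R|$ pieces have an end in $A_\nu$.
Call these pieces {\em special}, and call a child {\em special} if a special piece runs through its interior.
Let $X$ consist of $A_\nu$, the ends of the special pieces, and the sets $Z_\mu$ of the special children $\mu$.
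Then $X$ is a subset of $B_\nu$ of bounded size.

Now cut the paths only at the vertices of $X$.
This gives a realization of a pattern $R'$ on $X$, in which each path is of one of the following kinds:
\disp{kinds}{
(i) it has length 0 or 1;\\
(ii) it lies in $D_\mu$, for a special child $\mu$, and has its ends in $Z_\mu$;\\
(iii) it avoids $A_\nu$ and the interiors of the special children.}

The algorithm tries all choices of a bounded set of special children, of a bounded set $X\subseteq B_\nu$
containing $A_\nu$ and their sets $Z_\mu$, of a pattern $R'$ on $X$, and of a kind for each triple of $R'$
(including the child $\mu$ in kind (ii)).
There are polynomially many choices.
We keep those for which triples of $R'$ with conflicting indices have no vertex in common, and each triple
of $R$ is a concatenation of triples of $R'$ with the same index and with junctions outside $Z_\nu$.
Paths of different kinds, or in different special children, can meet only in $X$.
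So $R$ is realizable if and only if, for some choice, each of these groups of triples is realizable on
its own.
Kind (i) is checked directly, and kind (ii) is read from the table of $\mu$.

For kind (iii), let $D'$ be the subgraph of $D$ induced by $B_\nu\setminus A_\nu$, extended as follows.
For each nonspecial child $\mu$ and all distinct $u,v\in Z_\mu\setminus A_\nu$, add an edge $(u,v)$.
It is open to those $i$ for which the pattern $\{(i,u,v)\}$ is realizable in $D_\mu$.
The underlying graph of $D'$ is a subgraph of the torso at $\nu$ minus $A_\nu$, so it has bounded Euler genus.

A realization by paths of kind (iii) clearly gives a realization in $D'$.
Conversely, given a realization in $D'$, replace each new edge by the corresponding path in $D_\mu$.
As $|Z_\mu\setminus A_\nu|\leq3$, any two new edges coming from the same child $\mu$ have a common end.
So conflicting paths never use the same child, and they stay disjoint.
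The resulting walks can be shortened to paths.

Finally, finding a realization in $D'$ is an instance of the restricted problem, with one path for each
triple.
The condition that paths have no internal vertex in $X$ can be expressed by the sets $K_e$.
The number of paths and the genus are bounded, so \eqref{sch} applies.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:classes}
Let $\GG$ be a minor-closed class of graphs.
If some shallow vortex grid does not belong to $\GG$, then for each fixed $k$ the restricted $k$ partially
disjoint paths problem is solvable in polynomial time for directed graphs in $\GG$.
Otherwise it is NP-complete for $k=3$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{pr:shallow} and \ref{pr:algo}.
\end{proof}

The graph $K_7$ is a minor of $S_{18}$ [15].
On the other hand, no $S_t$ has a $K_8$ minor: $S_t$ is a minor of a planar graph in which the vertices of one
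face are doubled, and such graphs have no $K_8$ minor [1].
This gives the statement on $K_7$ and $K_8$ in the introduction.

\section{Planar graphs with many paths}\label{sec:many}

We return to the plane and let $k$ be part of the input.
Here the conflict graph alone makes the problem hard.

\begin{theorem}\label{th:many}
There is a fixed directed planar graph $D$, with $23$ vertices, for which \eqref{pdp} is NP-complete.
This remains so if $\Gamma$ is required to be triangle-free and $3$-colourable, with maximum degree at most
$12$.
\end{theorem}

\begin{proof}
Take vertices $r,s$ and three internally disjoint directed paths $r,u_g,u'_g,s$, for $g=1,2,3$.
For each $g$, add five vertices $y_g,a_g,b_g,a'_g,b'_g$ and the directed paths
\[
a_g,u_g,b_g;\qquad a_g,y_g,b_g;\qquad a'_g,u'_g,b'_g;\qquad a'_g,y_g,b'_g.
\]
These four paths can be drawn in the face to the right of the $g$th $r-s$ path.
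So $D$ is planar.
As the $b_g$ and $b'_g$ are sinks, $D$ has no other directed $r-s$ paths than these three.

Deciding whether a graph $H$ of maximum degree 4 is 3-colourable is NP-complete (Garey, Johnson, and
Stockmeyer [5]).
Orient the edges of $H$ arbitrarily.
For each vertex $v$ of $H$, ask for an $r-s$ path $P_v$.
For each edge $e=(v,w)$ of $H$ and each $g$, ask for an $a_g-b_g$ path $Q_{e,g}$ and an $a'_g-b'_g$ path
$Q'_{e,g}$.
Let $Q_{e,g}$ conflict with $P_v$, let $Q'_{e,g}$ conflict with $P_w$, and let the two conflict with each
other.
Then $\Gamma$ has the stated properties; the paths $P$, $Q$, and $Q'$ form three colour classes.

Give $v$ colour $g$ if $P_v$ passes through $u_g$ and $u'_g$.
If $v$ and $w$ both have colour $g$, then $Q_{e,g}$ and $Q'_{e,g}$ must both pass through $y_g$, which is
forbidden.
If $v$ does not have colour $g$, we can route $Q_{e,g}$ through $u_g$ and $Q'_{e,g}$ through $y_g$.
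The case where $w$ does not have colour $g$ is symmetric.
So there is a solution if and only if $H$ is 3-colourable.
\end{proof}

If distinct terminals are required, attach a pendant vertex for each source and each sink.
As $D$ is fixed, all terminals still lie on a bounded number of faces.

\section{Further remarks and open problems}\label{sec:open}

Proposition \ref{pr:seven} shows that the restricted problem is NP-complete for seven {\em fully} disjoint
paths in planar graphs with one vortex of bounded width.
The proof of Proposition \ref{pr:shallow} does not need the directions of the edges, since each path has
the same possible routes without them.
Hence Theorem \ref{th:classes} also holds for undirected graphs.

Both reductions from 3-satisfiability produce graphs with $O(nm)$ vertices.
So under the exponential time hypothesis, with the sparsification lemma of Impagliazzo, Paturi, and
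Zane [6], the NP-complete problems in Theorems \ref{th:vortex} and \ref{th:classes} cannot be solved in time
$2^{o(\sqrt{|V|})}$.

For the problem without sets $K_e$, we do not know the exact boundary.
It is polynomial-time solvable on every minor-closed class that misses a shallow vortex grid, and
NP-complete on the class of Theorem \ref{th:vortex}.
The classes in between remain open, and so does the least $k$ for which Theorem \ref{th:vortex} holds.

The main remaining question is whether, for fixed $k$ and $h$, one can find $k$ fully disjoint directed
paths in a $K_h$-minor-free graph in polynomial time.
Our reduction does not apply, because the guards share vertices with the paths they control.
Proposition \ref{pr:seven} does show that, unless P$=$NP, such an algorithm cannot accommodate the sets
$K_e$, as the algorithms for surfaces do.

\section*{References}
{\small
\begin{itemize}
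\item[{[1]}] R. Curticapean, M. Xia,
Parameterizing the permanent: hardness for fixed excluded minors,
in: {\em Symposium on Simplicity in Algorithms (SOSA)}, SIAM, 2022, pp. 297--307.

\item[{[2]}] M. Cygan, D. Marx, M. Pilipczuk, M. Pilipczuk,
The planar directed $k$-vertex-disjoint paths problem is fixed-parameter tractable,
in: {\em 54th Annual Symposium on Foundations of Computer Science (FOCS)}, IEEE, 2013, pp. 197--206.

\item[{[3]}] G. Ding, A. Schrijver, P.D. Seymour,
Disjoint paths in a planar graph --- a general theorem,
{\em SIAM Journal on Discrete Mathematics} 5 (1992) 112--116.

\item[{[4]}] S. Fortune, J. Hopcroft, J. Wyllie,
The directed subgraph homeomorphism problem,
{\em Theoretical Computer Science} 10 (1980) 111--121.

\item[{[5]}] M.R. Garey, D.S. Johnson, L. Stockmeyer,
Some simplified NP-complete graph problems,
{\em Theoretical Computer Science} 1 (1976) 237--267.

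\item[{[6]}] R. Impagliazzo, R. Paturi, F. Zane,
Which problems have strongly exponential complexity?,
{\em Journal of Computer and System Sciences} 63 (2001) 512--530.

\item[{[7]}] G. Joret, D.R. Wood,
Complete graph minors and the graph minor structure theorem,
{\em Journal of Combinatorial Theory, Series B} 103 (2013) 61--74.

\item[{[8]}] B. Mohar,
A linear time algorithm for embedding graphs in an arbitrary surface,
{\em SIAM Journal on Discrete Mathematics} 12 (1999) 6--26.

\item[{[9]}] G. Naves,
The hardness of routing two pairs on one face,
{\em Mathematical Programming} 131 (2012) 49--69.

\item[{[10]}] N. Robertson, P.D. Seymour,
Graph minors. XIII. The disjoint paths problem,
{\em Journal of Combinatorial Theory, Series B} 63 (1995) 65--110.

\item[{[11]}] N. Robertson, P.D. Seymour,
Graph minors. XVI. Excluding a non-planar graph,
{\em Journal of Combinatorial Theory, Series B} 89 (2003) 43--76.

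\item[{[12]}] A. Schrijver,
Finding $k$ disjoint paths in a directed planar graph,
{\em SIAM Journal on Computing} 23 (1994) 780--788.

\item[{[13]}] A. Schrijver,
Finding $k$ partially disjoint paths in a directed planar graph,
arXiv:1504.00185, 2015.

\item[{[14]}] W. Schw\"arzler,
On the complexity of the planar edge-disjoint paths problem with terminals on the outer boundary,
{\em Combinatorica} 29 (2009) 121--126.

\item[{[15]}] D.M. Thilikos, S. Wiederrecht,
Killing a vortex,
{\em Journal of the ACM} 71 (2024); arXiv:2207.04923.
\end{itemize}
}

\end{document}
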